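# Lifetimes of Higher-Order Collective Modes in a Trapped Fermi Gas: Kinetic Theory to All Multipole Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

This work asks how long the surface mode of multipole order $\ell$ survives in a harmonically trapped Fermi gas, and how many such modes are hydrodynamic. Second-order hydrodynamics with constant $\eta/P$ gives the damping rate $(\ell-1)\eta/P$ up to the decapole. Here the full linearized Boltzmann equation is treated, with Fermi statistics and with no closure or cutoff radius. Let $1/\varepsilon$ be the central collision rate in trap units, and define $S\simeq\ln(1/\varepsilon)$ by $e^{-S}=\varepsilon\sqrt S$. For small $\varepsilon$ and $2\le\ell\le S-C_0\sqrt{S\ln S}$, the inverse lifetime is proved to equal

$$\Gamma_\ell=\Big(1-\frac{\ell}{S}\Big)^{2(d-2)}\frac{\varepsilon S^{\ell-1}}{(\ell-2)!}$$

up to constant factors independent of $\ell$ and $\varepsilon$. Here $d=2$ for a planar gas and $d=3$ for a cigar. The first factor is missed by the usual cutoff estimate. The hydrodynamic oscillation disappears at $\ell=S$ through an error-function crossover of width $\sqrt S$, so the number of hydrodynamic surface modes grows only logarithmically with the collision rate.

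## 1. Introduction

### 1.1 Higher-Order Modes and the Corona

An ideal fluid in a harmonic trap has surface modes of frequency $\sqrt\ell\,\omega_\perp$ [3]. Lewis and Romatschke [1,2] computed their damping in second-order hydrodynamics for $\ell\le5$. They found $\Gamma=(\ell-1)\eta/P$ in trap units and proposed the higher modes as sensitive probes of shear viscosity. Harmonics up to seventh order have since been observed in expansion from a nearly uniform cloud [4].

The calculation of Refs. [1,2] takes $\eta/P$ constant. As noted there, this fails in the dilute corona, where $\eta$ does not depend on density. The failure matters more as $\ell$ grows, since the perturbation $r^\ell$ is concentrated ever farther from the center.

The closest earlier treatment of the corona is that of Kavoulakis, Pethick and Smith [5]. For the lowest modes, they cut off the viscous dissipation integral at optical depth one. They expected the resulting leading logarithm to be exact and left the kinetic boundary layer unsolved. Other approaches use a frequency-dependent viscosity [6] or anisotropic hydrodynamics [7]. Rigorous work gives exponential relaxation when the collision rate is independent of position [8], and algebraic relaxation in anharmonic traps when it follows the density [9]. Neither result determines the lifetime of a given mode in the hydrodynamic limit.

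### 1.2 Overview

The present work obtains matching upper and lower bounds on that lifetime, uniformly in $\ell$, and locates the order at which the modes cease to be hydrodynamic. For fixed $\ell$ the bounds agree with the prescription of Ref. [5]. The main new regime is $\ell\sim\ln(1/\varepsilon)$, where the boundary layer itself controls the damping.

Three ideas have precedents. Reflection of waves by a dissipative layer is known for isothermal atmospheres [10]. A maximal hydrodynamic $\ell$, of different origin, is known for condensates [11]. Estimating moments through test functions that solve divergence equations is a technique of variational hypocoercivity [12,13].

Sec. 2 sets up the problem and Sec. 3 states the results. Secs. 4 and 5 contain the proofs, with one construction placed in App. A.

## 2. Trapped Fermi Gas in Kinetic Theory

### 2.1 Equations of Motion

The mass, temperature and trap frequency are set to one. As in Ref. [1], the gas is either planar ($d=2$) or translationally invariant along a third axis ($d=3$). Thus $x\in\mathbb R^2$ and $v\in\mathbb R^d$. Write

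$$r=|x|,\qquad s=r^2/2,\qquad z=x_1+ix_2,\qquad w=v_1+iv_2 .$$

The equilibrium distribution is $f_0=(1+e^{s+v^2/2}/\mathfrak z)^{-1}$, with central fugacity $\mathfrak z$. Setting $f=f_0+f_0(1-f_0)h$ and linearizing gives

$$\partial_th+\mathcal Th+\mathcal Ch=0,\qquad \mathcal T=v\cdot\nabla_x-x\cdot\nabla_v. \tag{1}$$

The inner product is $\langle g,h\rangle=\int\bar g\,h\,m\,dx\,dv$, where

$$m=\frac{e^{-s}M(v)}{(1+\mathfrak z e^{-s-v^2/2})^2}$$

and $M$ is the unit Maxwellian. The operator $\mathcal T$ is skew-adjoint. The collision operator $\mathcal C$ is self-adjoint, with $\langle h,\mathcal Ch\rangle=D(h)=\int D_x(h)\,dx$ and

$$D_x(h)=\frac1\varepsilon\int \mathcal B\,\frac{f_0f_{0*}(1-f_0')(1-f_{0*}')}{\mathfrak z^2}\,|h+h_*-h'-h_*'|^2\,dv\,dv_*\,d\Omega .$$

The local collision rate is of order $e^{-s}/\varepsilon$.

The density and pressure are proportional to $n=\int mv_1^2\,dv$ and $P=\int mv_1^2v_2^2\,dv$. They obey $P'=-n$ and $n'=-\int m\,dv$, where primes on functions of $s$ denote $d/ds$. The positive functions $e^sn$, $e^sP$ and $-e^sn'$ equal $1+O(e^{-s})$, with derivatives $O(e^{-s})$.

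### 2.2 Assumptions

The limit $\varepsilon\to0$ is taken at fixed $\mathfrak z$. The value $\mathfrak z=0$ gives the classical gas. The kernel $\mathcal B$ depends on $u=|v-v_*|$ and the scattering angle, and satisfies

$$c\min(u,1/u)\le\mathcal B\le c^{-1}(1+1/u) \tag{2}$$

for some $c>0$. This covers s-wave scattering with any fixed scattering length $a$, including unitarity. Indeed $\mathcal B\propto u/(a^{-2}+u^2/4)$ in $d=3$, and $\mathcal B\propto[\pi^2+4\ln^2(ua/2)]^{-1}$ in $d=2$. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $c$ and $\mathfrak z$.

At each $x$, the collision invariants $\psi$ are the combinations of $1$, $v$ and $v^2$. A function orthogonal to them at every $x$ is called *microscopic*. The upper bound in Eq. (2) gives, for any invariant $\psi$,

$$D_x(h)\lesssim\varepsilon^{-1}e^{-2s}\int|h-\psi|^2M\,dv. \tag{3}$$

Hence $\mathcal C$ is bounded, Eq. (1) generates a contraction semigroup, and

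$$\|h(t)\|^2+2\int_0^tD(h)\,dt'=\|h(0)\|^2. \tag{4}$$

The lower bound in Eq. (2) gives $\mathcal BMM_*\gtrsim u\tilde M\tilde M_*$ with $\tilde M=e^{-3v^2/4}$. The hard-sphere spectral gap [14] states that

$$\int u\tilde M\tilde M_*|h+h_*-h'-h'_*|^2\,dv\,dv_*\,d\Omega\gtrsim\inf_\psi\int|h-\psi|^2\tilde M\,dv .$$

Thus $D_x(h)\gtrsim\varepsilon^{-1}e^{-2s}\inf_\psi\int|h-\psi|^2\tilde M\,dv$.

For a polynomial $R$ in $v$ of bounded degree, let $|R|$ denote its largest coefficient at $x$. If $R$ is microscopic, then $\int m\bar Rh\,dv=\int m\bar R(h-\psi)\,dv$. Since $M^2/\tilde M$ is a decaying Gaussian, the Cauchy–Schwarz inequality gives

$$|\langle R,h\rangle|^2\lesssim D(h)\,\varepsilon\int|R|^2dx. \tag{5}$$

### 2.3 Trap Quench

Suddenly removing a weak trap deformation $\propto\operatorname{Re}z^\ell$ leaves $h(0)\propto\operatorname{Re}z^\ell$. It is convenient to use the complex form. Let $Z=\|z^\ell\|$, so that $Z^2\asymp2^\ell\ell!$, and define

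$$e_0=z^\ell/Z,\qquad e_1=\sqrt\ell\,z^{\ell-1}w/Z .$$

These are orthonormal collision invariants, and $\mathcal Te_0=\sqrt\ell\,e_1$. With $h(0)=e_0$, the measured multipole moment and its envelope are

$$Q(t)=\langle e_0,h(t)\rangle,\qquad \mathcal A(t)^2=|Q|^2+|\dot Q|^2/\ell .$$

Note that $\dot Q/\sqrt\ell=\langle e_1,h\rangle$. The *lifetime* $t_\ell$ is the first time at which $\mathcal A=1/2$.

The exobase $s=S$ is defined by

$$e^{-S}/\varepsilon=\sqrt S. \tag{6}$$

There the mean free path is comparable to the density scale height, as in Ref. [5]. Nothing is cut off at this radius. Finally, set

$$\alpha=\ell/S,\qquad\kappa=1-\alpha,\qquad p=e^{-S}S^\ell/\ell!\,.$$

## 3. Collective Mode Lifetimes

### 3.1 Hydrodynamic Modes

**Theorem 1.** *There are constants $C_0$ and $\varepsilon_0$ such that the following holds for $\varepsilon<\varepsilon_0$ and $2\le\ell\le S-C_0\sqrt{S\ln S}$. Let*

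$$\Gamma=\Gamma_\ell=\kappa^{2(d-2)}\frac{\varepsilon S^{\ell-1}}{(\ell-2)!}\asymp\kappa^{2(d-2)}\alpha^2\sqrt S\,p. \tag{7}$$

*There is a frequency $\omega$ such that, for all $t\ge0$,*

$$|Q(t)-\cos\omega t|+\big|\dot Q(t)/\sqrt\ell+\sin\omega t\big|\lesssim S^{-1}+\sqrt{\Gamma t}, \tag{8}$$

$$\int_0^t\mathcal A^2\,dt'\lesssim\Gamma^{-1}+S^{-2}t. \tag{9}$$

*Consequently $t_\ell\asymp1/\Gamma_\ell$. One may take $\omega=\sqrt\ell$ if $d=2$ or $\alpha<1/2$. If $d=3$ and $\kappa\to0$ within the stated range, then*

$$\omega-\sqrt\ell=(5+o(1))\sqrt\ell\,\kappa\,p. \tag{10}$$

Three consequences may be noted.

First, if $\ell/S$ tends to a limit $\alpha\in[0,1)$, Stirling's formula gives

$$t_\ell=\varepsilon^{-(1-\alpha+\alpha\ln\alpha)+o(1)}.$$

For $\alpha>0$ the damping is therefore not linear in the viscosity, which is proportional to $\varepsilon$.

Second, applying the cutoff prescription to the flow $\nabla z^\ell$ gives Eq. (7) without the factor $\kappa^{2(d-2)}$. That prescription has the right order throughout the range in $d=2$. In $d=3$ it overestimates the damping by a factor of order $\kappa^{-2}$, because near threshold the mode is almost totally reflected at the exobase. The accompanying shift (10) exceeds $\Gamma$ by a factor of order $1/\kappa$, so it is resolved by Eq. (8). Its coefficient does not depend on the cross section.

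Third, for $\ell\ge S/2$ the proof uses the upper bound (3) quantitatively only at $s\ge S$. The theorem therefore holds with the same constants if the collision rate at $s<S$ is increased by any finite factor. Making the core a nearly perfect fluid changes these lifetimes by at most a bounded factor.

### 3.2 Crossover to Non-Hydrodynamic Behavior

**Theorem 2.** *Fix $\tau_0>0$. Let $\Phi$ be the standard normal distribution function and $\Phi_\ell=\Phi\big((S-\ell)/\sqrt\ell\big)$. As $\varepsilon\to0$,*

$$Q(t)=\Phi_\ell\cos(\sqrt\ell\,t)+(1-\Phi_\ell)\,e^{-\ell t^2/2}+o(1), \tag{11}$$

*uniformly in $\ell\ge S/2$ and $0\le t\le\tau_0/\sqrt\ell$.*

The second term is non-hydrodynamic. It is Gaussian in time, whereas second-order hydrodynamics gives an exponential. For $\ell-S\gg\sqrt S$ the signal decays without completing one oscillation. The regimes are collected in Tab. 1.

| Multipole order | Response |
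|---|---|
| $\ell$ fixed | $1/t_\ell\asymp\varepsilon\,[\ln(1/\varepsilon)]^{\ell-1}$ |
| $\ell\simeq\alpha S$, $0<\alpha<1$ | $1/t_\ell=\varepsilon^{\,1-\alpha+\alpha\ln\alpha+o(1)}$ |
| $\ell=S+O(\sqrt S)$ | oscillation of weight $\Phi_\ell$ plus Gaussian decay |
| $\ell-S\gg\sqrt S$ | Gaussian decay on the timescale $\ell^{-1/2}$ |

*Table 1: Response to a multipole quench as $\varepsilon\to0$.*

## 4. Derivation of the Lifetime

Two test functions are constructed in this section. One is almost conserved and bounds the damping from above. The other has the mode itself as its source and bounds the damping from below.

The notation $X=O_*(Y)$ means $X\lesssim S^jY$ for a numerical exponent $j$ independent of $C_0$. One has

$$S-\ell-\ell\ln(S/\ell)=\int_\ell^S\frac{y-\ell}{y}\,dy\ge\frac{\kappa^2S}{2}. \tag{12}$$

Together with $\ell!\ge(\ell/e)^\ell$, this gives $p\le e^{-\kappa^2S/2}\le S^{-C_0^2/2}$. The constant $C_0$ is chosen so large that every term $O_*(\sqrt p)$ below is $O(1/S)$. Note that $\Gamma=O_*(p)$ and $p=O_*(\Gamma)$.

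### 4.1 Test Functions

Let $\lambda=\pm i\omega$. Let $G$ be polynomial in $v$, and smooth and compactly supported in $x$. Suppose that

$$(\mathcal T+\lambda)G=F+R$$

with $R$ a microscopic polynomial. Then $G$ is said to have *source* $F$ and *cost*

$$K=\varepsilon\int|R|^2dx+D(G).$$

The quantity $\sqrt K$ is subadditive. Eqs. (1) and (5), with $|\langle\mathcal CG,h\rangle|^2\le D(G)D(h)$, give

$$\frac d{dt}\big(e^{-\lambda t}\langle G,h\rangle\big)=e^{-\lambda t}\langle F,h\rangle+O\big(\sqrt{KD(h)}\big). \tag{13}$$

**Proposition.** *For a suitable $\omega\in[\sqrt\ell,2\sqrt\ell]$ and each sign of $\lambda$, there are test functions $G_0,G_1$ with sources $F_0,F_1$ and costs $K_0,K_1$ such that*

$$K_0\lesssim\Gamma,\qquad\|G_0-(e_0\pm ie_1)\|=O_*(p^{1/2}),\qquad\|F_0\|=O_*(p^{3/2}),$$

$$K_1\lesssim\Gamma^{-1},\qquad\|F_1-e_1\|=O_*(p^{1/2}),\qquad\|G_1\|=O_*(p^{-1/2}).$$

*Proof of Eqs. (8) and (9) from the Proposition.* Put $a_\pm=e^{\mp i\omega t}\langle G_0,h\rangle$. Then

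$$e^{\pm i\omega t}a_\pm=Q\mp i\dot Q/\sqrt\ell+O(1/S),\qquad|\dot a_\pm|\lesssim\Gamma/S+\sqrt{\Gamma D(h)}. \tag{14}$$

By Eq. (4), $\int_0^\infty D\,dt\le1/2$. Hence $a_\pm(t)=1+O(S^{-1}+\sqrt{\Gamma t})$ for $\Gamma t\le1$. This is Eq. (8), which is trivial for $\Gamma t>1$.

Next put $b_+=e^{-i\omega t}\langle G_1,h\rangle$ with $\lambda=i\omega$. Then $|b_+|\lesssim1/(S\Gamma)$, and Eqs. (13) and (14) give

$$\dot b_+=\tfrac i2\big(a_+-e^{-2i\omega t}a_-\big)+O(1/S)+O\big(\sqrt{D(h)/\Gamma}\big).$$

Average this over a time interval $I$ of length $1/\Gamma$, and let $D_I=\int_ID\,dt$. By Eq. (14), the total variation of $a_\pm$ on $I$ is $O(S^{-1}+\sqrt{D_I})$. Integration by parts shows that the mean of $e^{-2i\omega t}a_-$ is $O(\Gamma)=O(1/S)$.

The mean of $a_+$ is therefore $O(S^{-1}+\sqrt{D_I})$, and so is its maximum on $I$. The same holds for $a_-$. Thus

$$\sup_I\mathcal A^2\lesssim S^{-2}+D_I .$$

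Summing over consecutive intervals gives Eq. (9). Finally, Eq. (8) gives $t_\ell\gtrsim1/\Gamma$. Since $\mathcal A>1/2$ before $t_\ell$, Eq. (9) gives $t_\ell\lesssim1/\Gamma$. ∎

The rest of this section proves the Proposition and Eq. (10).

### 4.2 Local Equilibrium Flows

To a planar displacement field $\xi(x)$ associate the collision invariant

$$g[\xi]=x\cdot\xi+\lambda\,v\cdot\xi-\frac{v^2}{d}\operatorname{div}\xi .$$

With $\gamma=(d+2)/d$, direct differentiation gives

$$(\mathcal T+\lambda)g[\xi]=v\cdot(\mathcal E-\omega^2)\xi+R[\xi], \tag{15}$$

where

$$\mathcal E\xi=\nabla(x\cdot\xi)-x\operatorname{div}\xi-n^{-1}\nabla(\gamma P\operatorname{div}\xi),$$

$$R[\xi]=\lambda\Big(v_iv_j-\frac{v^2}{d}\delta_{ij}\Big)\partial_i\xi_j-\frac1d\Big(v^2-(d+2)\frac Pn\Big)v\cdot\nabla\operatorname{div}\xi .$$

Here $\mathcal E$ is the linearized Euler operator, and $R[\xi]$ is microscopic.

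Only fields of the form $\xi=A(s)\nabla z^\ell+B(s)\,xz^\ell$ are needed. For these, $x\cdot\xi=Wz^\ell$ and $\operatorname{div}\xi=\Delta z^\ell$, with

$$W=\ell A+2sB,\qquad\Delta=W'+\ell B .$$

Writing $q=\gamma P\Delta$, one finds

$$(\mathcal E-\ell)\xi=(2sB-q/n)\nabla z^\ell-(2\ell B+q'/n)\,xz^\ell. \tag{16}$$

In particular, the surface mode $\xi_0=\nabla z^\ell$ satisfies $\mathcal E\xi_0=\ell\xi_0$, and

$$\frac{g[\xi_0]}{\ell Z}=e_0+\frac{\lambda}{\sqrt\ell}e_1,\qquad v\cdot\xi_0=\sqrt\ell\,Ze_1 .$$

### 4.3 Termination at the Exobase

Fix a smooth non-increasing function $\theta_0$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set

$$\theta(s)=\theta_0(\alpha(s-S)),\qquad\bar S=S+1/\alpha\le3S/2 .$$

On the shell $S\le s\le\bar S$, the power $s^\ell$ changes by at most a factor $e$. Eq. (6) gives the conversion rules

$$\varepsilon^{-1}e^{-2S}=\varepsilon S,\qquad\varepsilon S(2S)^\ell\asymp\sqrt S\,pZ^2. \tag{17}$$

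Let $\varphi$ be the polar angle. A *shell function* is $e^{i\ell\varphi}$ times a polynomial of bounded degree in $v_r,v_\varphi$ (and $v_3^2$ if $d=3$), whose coefficients are smooth functions of $s$ supported in the shell. Let $[f]$ be the maximum of these coefficients and their first two derivatives.

**Lemma 1.** *Every shell function $f$ is the source of a shell function $k$ with cost $\lesssim\varepsilon\alpha^{-7}[f]^2$ and $\|k\|^2=O_*(e^{-S}[f]^2)$.*

The construction is explicit and is given in App. A.

Now let $G[\xi]=\theta g[\xi]+k$, where $k$ has source $f=-\theta'(x\cdot v)g[\xi]$. Define

$$\mathcal N(\xi)=\sup_{s\le\bar S}\ \max_{0\le j\le2}\ \frac{\ell|A^{(j)}|+(1+s)|B^{(j)}|+|\Delta^{(j)}|}{1+(S-s)_+}.$$

**Lemma 2.** *The function $G[\xi]$ has source $\theta\,v\cdot(\mathcal E-\omega^2)\xi$ and cost $\lesssim\alpha^{-7}\sqrt S\,pZ^2\mathcal N(\xi)^2$. Moreover, $\|k\|=O_*(\sqrt p\,Z\mathcal N(\xi))$.*

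*Proof.* The source follows from Eq. (15). Since

$$g[\xi]=z^\ell(W-v^2\Delta/d)+\lambda(\ell Az^{\ell-1}w+Bz^\ell\,x\cdot v),$$

one has $[f]\lesssim\sqrt S\,(2S)^{\ell/2}\mathcal N$. Lemma 1 and Eq. (17) then give the bounds for $k$.

The function $\theta g[\xi]$ is a collision invariant, so the only other cost comes from $\theta R[\xi]$. For $s\le\bar S$,

$$|\nabla\xi|\lesssim\ell^2|A|r^{\ell-2}+\ell(|A'|+|B|)r^\ell+|B'|r^{\ell+2},$$

$$|\nabla\operatorname{div}\xi|\lesssim\ell|\Delta|r^{\ell-1}+|\Delta'|r^{\ell+1}.$$

Thus $|R[\xi]|\lesssim S^{3/2}r^{\ell-2}(1+(S-s)_+)\mathcal N$. Also

$$\int_0^{\bar S}(s/S)^{\ell-2}(1+(S-s)_+)^2ds\lesssim\alpha^{-3}.$$

Hence this cost is $\lesssim\alpha^{-3}\varepsilon S(2S)^\ell\mathcal N^2$, and Eq. (17) completes the proof. ∎

### 4.4 The Resonantly Forced Flow

Let $\sigma(s)$ be smooth and equal to $1$ near $s=0$. The equation

$$(\mathcal E-\ell)\xi_1=\sigma\xi_0 \tag{18}$$

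can be solved in closed form. Define

$$U=\frac{\ell}{s^\ell n}\int_0^sy^{\ell-1}n\,\sigma\,dy,\qquad b=\frac{n}{\gamma P}+\frac{n'}{2n},\qquad V=\int_0^sbU\,dy,$$

and let $\xi_1$ have the profiles

$$2sB=\sigma-U,\qquad\ell A=U/2-V-\sigma. \tag{19}$$

These are smooth at the origin, since $U(0)=1$. One has $U'=2\ell B-(n'/n)U$ and $W=-U/2-V$. It follows that $\Delta=-nU/(\gamma P)$ and $q=-nU$. Substitution in Eq. (16) gives Eq. (18).

The dimension enters through

$$b=\frac1\gamma-\frac12+O(e^{-s}),\qquad\frac1\gamma-\frac12=\begin{cases}0,&d=2,\\ 1/10,&d=3.\end{cases} \tag{20}$$

For $\sigma=1$ one has $U=\ell\,n(s)^{-1}\int_0^1y^{\ell-1}n(sy)\,dy$. Hence $U\asymp\tilde U$, where

$$\tilde U(s)=\ell\int_0^1y^{\ell-1}e^{s(1-y)}dy=\ell\,e^ss^{-\ell}\int_0^sy^{\ell-1}e^{-y}dy .$$

The first three derivatives of $U$ are $O(\tilde U)$, and $(1+s)|B^{(j)}|\lesssim\tilde U$ for $j\le2$.

The function $\tilde U$ is increasing. For $s\ge\ell$ it lies between $\frac12\ell!\,e^ss^{-\ell}$ and $\ell!\,e^ss^{-\ell}$, because the median of a gamma distribution is below its mean. Thus $\tilde U(\ell)\lesssim\sqrt\ell$ and $\tilde U(S)\asymp1/p$.

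On $[\ell,S]$, the convex function $s-\ell\ln s$ lies below its chord, whose slope is at least $\kappa/2$ by Eq. (12). It lies above its tangent at $S$, whose slope is $\kappa$. Since $S-\ell\ge1/\kappa$, it follows that

$$\tilde U(s)\lesssim\sqrt\ell+p^{-1}e^{-\kappa(S-s)/2}\quad(s\le S),\qquad\int_0^S\tilde U\,ds\asymp\frac1{\kappa p}. \tag{21}$$

Two norm estimates will be used. The first follows from $\int_S^\infty e^{-s}s^\ell ds\le\ell!\,p/\kappa$:

$$\|1_{s>S}\,e_0\|+\|1_{s>S}\,e_1\|=O_*(p^{1/2}). \tag{22}$$

For the second, suppose that $U$, $V$ and $\sigma$ are $O_*(\tilde U(\min(s,S)))$ for $s\le\bar S$. This will hold in both cases below. Since $e^{-s}s^{\ell-1}\tilde U\le\ell!$, Eq. (21) gives $\int_0^Se^{-s}s^{\ell-1}\tilde U^2ds=O_*(\ell!/p)$. The shell contributes no more than this. Hence

$$\|\theta g[\xi_1]\|+\|\theta\,v\cdot\xi_1\|=O_*(Zp^{-1/2}). \tag{23}$$

### 4.5 Modes with $\ell\ge S/2$

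Take $\sigma=1$. Here $\bar S\le S+2$, so $\tilde U\lesssim1/p$ for $s\le\bar S$. By Eqs. (20) and (21), $|V|\lesssim1/p$ in $d=2$. In $d=3$, $|V|\lesssim1/(\kappa p)$ and $V(S)\asymp1/(\kappa p)$. Therefore

$$\mathcal N(\xi_1)\lesssim\kappa^{2-d}/p .$$

Choose $\omega^2=\ell+\delta$, with

$$\delta=0\quad(d=2),\qquad\delta=\ell/V(S)\asymp\ell\kappa p\quad(d=3).$$

Put $\xi=\xi_0+\delta\xi_1$. By Eq. (18),

$$(\mathcal E-\omega^2)\xi=-\delta^2\xi_1,\qquad(\mathcal E-\omega^2)\xi_1=\xi_0-\delta\xi_1 .$$

In $d=3$, this choice of $\delta$ cancels the leading amplitude at the exobase. The profile of $\xi$ is

$$\ell A=\delta\,\big[V(S)-V(s)+U/2-1\big],$$

and $|V(S)-V(s)|\lesssim|S-s|/p$. Its other profiles and their derivatives contribute $O(\delta/p)$ to $\mathcal N$. Thus $\mathcal N(\xi)\lesssim\ell\kappa$. In $d=2$, simply $\mathcal N(\xi)=\ell$.

Now set

$$G_0=\frac{G[\xi]}{\ell Z},\qquad G_1=\frac{G[\xi_1]}{\sqrt\ell\,Z}.$$

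Lemma 2 gives

$$K_0\lesssim\kappa^{2(d-2)}\sqrt S\,p\asymp\Gamma,\qquad K_1\lesssim\frac{\sqrt S}{\ell\,p\,\kappa^{2(d-2)}}\asymp\frac1\Gamma .$$

The sources are

$$F_0=-\frac{\delta^2\theta\,v\cdot\xi_1}{\ell Z},\qquad F_1=\theta e_1-\frac{\delta\,\theta\,v\cdot\xi_1}{\sqrt\ell\,Z}.$$

The four norm bounds of the Proposition follow from $\delta=O_*(p)$, Eqs. (22) and (23), and the bound on $\|k\|$ in Lemma 2.

It remains to derive Eq. (10). Let $d=3$ and $\kappa\to0$. Since $\kappa^2S\to\infty$, for each fixed $y\ge0$ one has

$$pU(S-y/\kappa)\to e^{-y}.$$

Dominated convergence, using Eq. (21), gives $\kappa pV(S)\to1/10$. Thus $\delta=(10+o(1))\ell\kappa p$, which is Eq. (10).

### 4.6 Modes with $\ell<S/2$

Here $\kappa>1/2$, $p\le e^{-S/8}$ and $\Gamma\asymp\alpha^2\sqrt S\,p$. Take $\omega=\sqrt\ell$. The powers of $1/\alpha$ in Lemma 2 must now be avoided, which requires a change in each test function.

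**The function $G_0$.** Replace $\theta$ by a Taylor polynomial of $\theta(s+v^2/2)$:

$$\Theta=\sum_{j=0}^4\theta^{(j)}(s)\frac{(v^2/2)^j}{j!},\qquad\mathcal T\Theta=(x\cdot v)\,\theta^{(5)}(s)\frac{(v^2/2)^4}{4!}.$$

The second identity holds because the sum telescopes. By Eq. (15),

$$(\mathcal T+\lambda)(\Theta g[\xi_0])=\lambda\ell(\ell-1)z^{\ell-2}w^2\,\Theta+g[\xi_0]\,\mathcal T\Theta .$$

The first term is microscopic, by its angular dependence on $v$. Let $k$ be given by Lemma 1 for $f=-g[\xi_0]\mathcal T\Theta$, and put

$$G_0=(\Theta g[\xi_0]+k)/(\ell Z).$$

Then $F_0=0$. The cost has three parts.

- The microscopic term contributes $\lesssim\varepsilon\ell^3Z^{-2}\int_0^{\bar S}(2s)^{\ell-2}ds\lesssim\Gamma$.
- The difference $\Theta-\theta$ is supported in the shell and has coefficients $O(\alpha)$. By Eqs. (3) and (17), $D(\Theta g[\xi_0])/(\ell Z)^2\lesssim\alpha^2\sqrt S\,p$.
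- One has $[f]\lesssim\alpha^5\sqrt S\,\ell(2S)^{\ell/2}$, so $k$ contributes $\lesssim\alpha^3\sqrt S\,p$.

Hence $K_0\lesssim\Gamma$. The bound on $\|G_0-(e_0\pm ie_1)\|$ follows from Eq. (22) and Lemma 1.

**The function $G_1$.** A shear stress placed in the core will absorb the forcing before it reaches the exobase. Let

$$\zeta(s)=\theta_0(4\alpha(s-S)+2).$$

This falls from $1$ to $0$ between $S-1/(2\alpha)\ge3S/4$ and $S_1=S-1/(4\alpha)$. On that interval $s^\ell\asymp S^\ell$. Take

$$\sigma=1+\frac{\beta\zeta'}{n},\qquad\beta=\frac{\int_0^\infty y^{\ell-1}n\,dy}{\int_0^\infty y^{\ell-1}|\zeta'|\,dy}\asymp\frac{(\ell-1)!}{S^{\ell-1}},$$

so that $\int_0^\infty y^{\ell-1}n\sigma\,dy=0$.

For $s\le S_1$, the functions $U$ and $\sigma$ are $O(\tilde U)$. For $s\ge S_1$,

$$U=-\frac{\ell}{s^\ell n}\int_s^\infty y^{\ell-1}n\,dy=O(1).$$

The derivatives obey the same bounds. Where $\sigma$ has not yet changed this is Sec. 4.4, and beyond that it follows from $U'=\ell(\sigma-U)/s-(n'/n)U$. Eq. (21) now gives

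$$\mathcal N(\xi_1)\lesssim S^{3/2}+p^{-1}e^{-1/(16\alpha)}\lesssim p^{-1}e^{-1/(16\alpha)},$$

where the last step uses $1/\alpha\le S/2$ and $p\le e^{-S/8}$. By Lemma 2, the cost of $G[\xi_1]/(\sqrt\ell Z)$ is

$$\lesssim\frac{\alpha^{-8}e^{-1/(8\alpha)}}{\sqrt S\,p}\lesssim\frac1\Gamma .$$

The unwanted part $\sigma-1$ of the source is removed by

$$k_1=-\frac{\beta\ell}{2}\,\frac{\zeta}{P}\,z^{\ell-2}w^2 .$$

This function carries no density, current, energy or energy flux. Its stress is $-\beta\ell\zeta z^{\ell-2}\,\mathbf e\otimes\mathbf e$ with $\mathbf e=(1,i)$, and the divergence of this stress is $-\beta\zeta'\xi_0$. By the moment equations (25) of App. A, $k_1$ has source $-(\beta\zeta'/n)\,v\cdot\xi_0$.

The function $k_1$ is supported in $s\le S$. The coefficients of $(\mathcal T+\lambda)k_1$, and hence of its microscopic part, are

$$\lesssim\beta\ell e^s\big[\sqrt S\,r^{\ell-2}+(\ell-2)r^{\ell-3}\big].$$

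Using Eq. (3) and $\varepsilon e^{2S}=1/(\varepsilon S)$, its cost is

$$\lesssim\varepsilon\beta^2\ell^2e^{2S}(2S)^{\ell-1}+\varepsilon^{-1}\beta^2\ell^2\int_0^S(2s)^{\ell-2}ds\lesssim\varepsilon^{-1}\beta^2\ell(2S)^{\ell-1}\asymp\frac{\ell Z^2}{\Gamma}.$$

Also $\|k_1\|^2\lesssim\beta^2\ell^2e^S(2S)^{\ell-2}=O_*(Z^2/p)$.

Therefore

$$G_1=(G[\xi_1]+k_1)/(\sqrt\ell\,Z)$$

has source $F_1=\theta e_1$ and cost $K_1\lesssim1/\Gamma$. The norm bounds follow from Eqs. (22) and (23) and Lemma 2. This completes the proofs of the Proposition and Theorem 1. ∎

## 5. Derivation of the Crossover

In this section $\ell\ge S/2$ and $t\le\tau_0/\sqrt\ell$, and constants may also depend on $\tau_0$. Put $\Lambda=\ell^{1/4}$.

Under the probability measure $|e_0|^2m\,dx\,dv$, the variable $s$ has density proportional to $s^\ell e^{-s}(1+O(e^{-s}))$. Thus $(s-\ell)/\sqrt\ell$ is asymptotically standard normal, and the layer $|s-S|\le2\Lambda$ has vanishing probability. With $\theta_-=\theta_0((s-S)/\Lambda+2)$, it follows that

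$$e_0=\theta_-e_0+1_{s>S+\Lambda}\,e_0+o(1)$$

in norm. Since the evolution is a contraction, it suffices to evolve the first two terms. Call the resulting solutions $h_-$ and $h_+$.

### 5.1 The Core

Compare $h_-$ with the collision invariant

$$g=\theta_-\big(e_0\cos\sqrt\ell t-e_1\sin\sqrt\ell t\big).$$

Inserting $g$ in Eq. (1) leaves the residual $F-\theta_-R\sin\sqrt\ell t$. Here $F$ is proportional to $\theta_-'\,x\cdot v$, so $\|F\|\lesssim\sqrt S/\Lambda$. The function $R=\sqrt\ell(\ell-1)z^{\ell-2}w^2/Z$ is microscopic, with $\|R\|^2\asymp\ell$.

Since $s\le S-\Lambda$ on the support of $\theta_-$,

$$\varepsilon\int|\theta_-R|^2dx\lesssim\varepsilon e^{S-\Lambda}\|R\|^2\lesssim\ell e^{-\Lambda}/\sqrt S .$$

In the energy identity for $h_--g$, use Eq. (5) and absorb the resulting factor of $D(h_--g)$ in the dissipation. This gives

$$\|h_--g\|^2\lesssim t\big(\ell e^{-\Lambda}/\sqrt S+\sqrt S/\Lambda\big)=o(1).$$

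Hence $\langle e_0,h_-\rangle=\Phi_\ell\cos\sqrt\ell t+o(1)$.

### 5.2 The Corona

Compare $h_+$ with the free solution $g=e^{-t\mathcal T}(1_{s>S+\Lambda}e_0)$. The energy identity gives

$$\frac{d}{dt}\|h_+-g\|^2=-2D(h_+)+2\operatorname{Re}\langle g,\mathcal Ch_+\rangle\le\tfrac12D(g).$$

Free motion preserves $m\,dx\,dv$ and carries $x$ to $x\cos t+v\sin t$. A Gaussian integral over $v$ gives

$$\int M\,e^{-|x\cos t+(v_1,v_2)\sin t|^2/2}\,dv\le e^{-(1-2t^2)s}.$$

By Eqs. (3) and (6), and because $t^2(S+\Lambda)\lesssim1$,

$$D(g)\lesssim\sqrt S\,e^Se^{-(1-2t^2)(S+\Lambda)}\lesssim\sqrt S\,e^{-\Lambda}.$$

Thus $\|h_+-g\|=o(1)$.

Finally, $e^{t\mathcal T}e_0=(z\cos t+w\sin t)^\ell/Z$. Its average over the phase of $w$ is $e_0\cos^\ell t$. Therefore

$$\langle e_0,g\rangle=\cos^\ell t\;\|1_{s>S+\Lambda}e_0\|^2=(1-\Phi_\ell)e^{-\ell t^2/2}+o(1). \tag{24}$$

Adding the two contributions proves Theorem 2. ∎

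## 6. Conclusion

### Summary and Outlook

The surface modes of a trapped Fermi gas were studied without the assumptions of constant $\eta/P$, isothermal flow, a classical equation of state or low multipole order. The main findings are:

- The inverse lifetime is given by Eq. (7) up to constant factors, uniformly from the quadrupole almost to threshold.
- Only about $\ln(1/\varepsilon)$ surface modes respond hydrodynamically to a multipole quench. The threshold is described by Eq. (11).
- In a cigar near threshold, the damping falls below the cutoff estimate and the frequency acquires the universal shift (10).
- For $\ell\ge S/2$, the order of the lifetime is set by the exobase and does not change when the core viscosity is lowered. This limits the use of higher-order modes as probes of a strongly interacting core in a harmonic trap.

Several questions remain open:

- The constants in $t_\ell\asymp1/\Gamma_\ell$ have not been computed, and the decay has not been shown to be a single exponential. Can the kinetic problem at the exobase be solved to settle both points?
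- For $\ell>S-C_0\sqrt{S\ln S}$, only a fixed number of periods is controlled. What is the late-time behavior there?
- The results are asymptotic in $\ln(1/\varepsilon)$ and neglect mean fields and superfluidity. For central collision rates of $10$ to $100$ trap frequencies, Eq. (6) gives $S$ between about $2$ and $4$. Is the crossover already visible between the hexapole and the decapole?

## Appendix A. Details of the Shell Construction

This appendix proves Lemma 1. Let $\rho$, $j$, $\Sigma$ and $J$ be the moments of $mk$ against $1$, $v$, $v\otimes v$ and $v^2v/2$. Let $f_\rho$, $f_j$ and $f_e$ be the moments of $mf$ against $1$, $v$ and $v^2/2$. Components odd in $v_3$ vanish by parity.

Since $\mathcal Tm=0$, the function $(\mathcal T+\lambda)k-f$ is microscopic exactly when

$$\lambda\rho+\operatorname{div}j=f_\rho,\qquad\lambda j+\operatorname{div}\Sigma+x\rho=f_j,\qquad\tfrac\lambda2\operatorname{tr}\Sigma+\operatorname{div}J+x\cdot j=f_e. \tag{25}$$

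Take $j=0$, $\rho=f_\rho/\lambda$ and $\Sigma_{33}=0$. Put $X=f_j-x\rho$. In polar components, the second equation reads

$$\partial_r(r\Sigma_{rr})+i\ell\Sigma_{r\varphi}-\Sigma_{\varphi\varphi}=rX_r,\qquad r\partial_r\Sigma_{r\varphi}+2\Sigma_{r\varphi}+i\ell\Sigma_{\varphi\varphi}=rX_\varphi .$$

For $\ell\ge2$ it has the local solution

$$\Sigma_{rr}=\frac{r(X_\varphi+i\ell X_r)}{i\ell(\ell^2-1)},\qquad\Sigma_{r\varphi}=-i\ell\,\Sigma_{rr},\qquad\Sigma_{\varphi\varphi}=\partial_r(r\Sigma_{rr})+\frac{r(X_r-i\ell X_\varphi)}{\ell^2-1}.$$

The third equation is solved by

$$J_r=0,\qquad J_\varphi=\frac{r}{i\ell}\Big(f_e-\frac\lambda2\operatorname{tr}\Sigma\Big).$$

All of these moments are supported in the shell. There $r\asymp\sqrt S$, $\partial_r=r\partial_s$ and $|\lambda|\asymp\sqrt{\alpha S}$. In units of $e^{-s}[f]/\sqrt S$, the moments and their first $s$-derivatives are therefore bounded by

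$$\rho:\ O(\alpha^{-1/2}),\qquad\Sigma:\ O(\alpha^{-5/2}),\qquad J:\ O(\alpha^{-3}).$$

Choose $k$ with these moments in the span of

$$1,\quad v_r,\quad v_\varphi,\quad v_r^2,\quad v_rv_\varphi,\quad v_\varphi^2,\quad v^2v_r,\quad v^2v_\varphi,$$

together with $v_3^2$ if $d=3$. These polynomials are linearly independent. Their Gram matrix for the weight $e^sm$ tends to the Maxwellian one, so its inverse and the derivative of its inverse are bounded. The coefficients of $k$ and their first derivatives are thus $O(\alpha^{-3}[f]/\sqrt S)$. This gives the bound on $\|k\|$. By Eqs. (3) and (17), it also gives $D(k)\lesssim\varepsilon\alpha^{-6}[f]^2$.

In the polar frame,

$$\mathcal T=v_rr\,\partial_s+\frac{i\ell}{r}v_\varphi+\Big(\frac{v_\varphi^2}{r}-r\Big)\partial_{v_r}-\frac{v_rv_\varphi}{r}\partial_{v_\varphi},$$

and every coefficient is $O(\sqrt S)$ in the shell. Hence $|(\mathcal T+\lambda)k-f|\lesssim\alpha^{-3}[f]$. The shell has area $2\pi/\alpha$, so the total cost is $\lesssim\varepsilon\alpha^{-7}[f]^2$. ∎
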